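\documentclass{amsart}
\usepackage{amssymb}

\title[Vanishing results independent of the rank]{Vanishing Results Independent of the Rank for Toric Varieties Associated to Root Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\begin{abstract}
Let $\cL$ be a globally generated line bundle on the toric variety of the Weyl fan of an irreducible root system. Outside type $A$, its section ring need not be generated in degree one, and the general theorems that repair this use a power of $\cL$ growing with the rank.

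We show that no such growth is needed. For every $p$, one fixed power of $\cL$, depending only on $p$, has Green's property $N_p$. In particular a fixed power is normally generated, with an ideal generated by quadrics, in all types and ranks. In type $B$ the cube is already normally generated. Thus the third dilate of every integral bisubmodular polytope, and of every delta-matroid polytope, has the integer decomposition property.
\end{abstract}
\maketitle

\section*{Introduction}

Fix a root system, and a polytope with vertices in the root lattice and edges parallel to roots. Such polytopes are the convex hulls of Arthur's positive orthogonal sets, and they correspond to globally generated line bundles on the toric variety of the Weyl fan (see \cite{gashi}, \S1, and \cite{acep}). Gashi \cite{gashi} used this dictionary to turn the lattice point problem behind the converse to Mazur's inequality into the vanishing of a first cohomology group. He proved the vanishing for all globally generated bundles in the case of $GL_n$, and observed that it fails in that generality for the other classical groups.

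The same division occurs for the most basic question about these bundles, the multiplication of their sections. In type $A$ the section ring is generated in degree one (see \cite{white77}, \cite{howard}). For the other types, consider
$$P=\Conv\{0,\ e_1+e_2,\ e_1+e_3,\ e_2+e_3\}\subset\R^3 .$$
Its edges are roots of $B_3$ and its only lattice points are its vertices. The point $(1,1,1)$ lies in $2P$, but it is not a sum of two lattice points of $P$, because its coordinate sum is odd. In high rank one point can carry many interacting obstructions of this kind. Our question is whether a \emph{bounded} dilation removes all of them, and whether it also controls the equations and the higher syzygies.

For an arbitrary lattice polytope of dimension $d$ the answer is no. The dilation factor $d-1$ gives generation in degree one and cannot be lowered \cite{ew}, and the factor $d-1+p$ gives property $N_p$ \cite{hss}. For root systems, Gashi and Schedler \cite{gs} proved normality and quadraticity for certain special ample bundles. For all globally generated bundles, the bounds on relations that we have found in the literature grow with the rank even in type $A$. There White \cite{white80} conjectured that quadrics suffice for matroid polytopes. The stronger forms of his conjecture are false \cite{larson}, and the degree bounds of Laso\'n \cite{lason} and Ercan \cite{ercan} depend on the rank of the matroid.

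We answer the question in the affirmative for all irreducible root systems and for syzygies of every order. For generation in degree one in type $B$ our factor is $3$, while the example above shows that $1$ is not enough. We do not decide whether $2$ suffices, and we do not prove White's quadratic conjecture.

Several ideas come from earlier work. Lemmas \ref{closure} and \ref{descent} are standard in the theory of jump systems \cite{bc}, and the walk in Section \ref{walk} is modelled on the proof that a sum of jump systems is a jump system. Lemma \ref{exchange} is a polymatroid form of Greene's multiple exchange property \cite{greene}. The half-integrality used in Section \ref{onecycle} is a known feature of intersections of bisubmodular polytopes. In Section \ref{syz} we use descending links, as in \cite{bb}, and the familiar principle that an abundance of cone points forces acyclicity (compare \cite{kahle}).

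The first section fixes notation, states theorems A through D, and derives B from A. Section 2 collects facts about polytopes of type $B$. Section 3 contains the main lemma, which confines an augmenting path to a bounded number of summands. Theorem A is proved in Section 4, and theorems C and D in Section 5.

\section{Set Up and Main Results}

We work over $\C$. Let $\Phi$ be a reduced irreducible root system. Let $V=V_\Phi$ be the smooth projective toric variety whose fan is the Weyl fan and whose character lattice is the root lattice of $\Phi$. This is the variety $V_G$ of \cite{gashi}, with $\Phi$ the root system of $\hat G$. A globally generated line bundle $\cL$ on $V$ is given by a polytope $P$ with vertices in the root lattice and edges parallel to roots. The points of the root lattice in $kP$ index a basis of $H^0(V,\cL^k)$, multiplication of sections is addition of points, and the higher cohomology of $\cL$ vanishes (see \cite{fulton}, \S\S3.4--3.5).

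Put $R(\cL)=\bigoplus_{k\ge0}H^0(V,\cL^k)$ and $S(\cL)=\Sym H^0(V,\cL)$. We say that $\cL$ has \emph{property $N_p$} if
$$\Tor_i^{S(\cL)}(R(\cL),\C)_{i+q}=0\qquad\text{for all } i\le p \text{ and } q\ge2 .$$
Thus $N_0$ says that $\cL$ is \emph{normally generated}, i.e., that $R(\cL)$ is generated in degree one. Property $N_1$ says in addition that the ideal of relations is generated by quadrics.

By a \emph{$B$-polytope} we mean a polytope in $\R^n$ with vertices in $\Z^n$, each of whose edges is parallel to some $e_i$ or $e_i\pm e_j$. These are the integral bisubmodular polytopes, and those contained in $[0,1]^n$ are the polytopes of delta-matroids. From now on ``lattice point'' means a point of $\Z^n$. If $\Phi$ is classical then, in the usual coordinates, $P$ is a $B$-polytope and the sections of $\cL^k$ are indexed by $kP\cap\Lambda$. Here $\Lambda$, and an integer $h$ that goes with it, are as follows:
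$$\begin{array}{lll}
\text{types } A,\,B: & \Lambda=\Z^n, & h=1;\\[2pt]
\text{types } C,\,D: & \Lambda=\{x\in\Z^n: \sum x_i \text{ is even}\}, & h=2.
\end{array}$$

We begin with the combinatorial statement.

\begin{thma}
For any two $B$-polytopes $P,Z\subset\R^n$,
$$(4P+Z)\cap\Z^n=(P\cap\Z^n)+\big((3P+Z)\cap\Z^n\big).$$
In particular, for $m\ge3$, every lattice point of $mP$ is the sum of $m-3$ lattice points of $P$ and one lattice point of $3P$.
\end{thma}

Write $M_\cL$ for the kernel of the evaluation map $H^0(V,\cL)\otimes\mathcal O_V\to\cL$.

\begin{thmb}
Let $\cL$ and $\cL'$ be globally generated. If $\Phi$ is of type $B$, then
$$H^1(V,M_\cL\otimes\cL^3\otimes\cL')=0,$$
and $\cL^c$ is normally generated for every $c\ge3$. If $\Phi$ is of type $C$ or $D$, then $\cL^c$ is normally generated for every even $c\ge4$.
\end{thmb}

Let us see why this follows from Theorem A. The cohomology group is the cokernel of
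$$H^0(V,\cL)\otimes H^0(V,\cL^3\otimes\cL')\longrightarrow H^0(V,\cL^4\otimes\cL'),$$
so its vanishing is a restatement of Theorem A. Next let $u\in kcP\cap\Lambda$ with $k\ge2$. We can split $kc-3$ lattice points of $P$ off $u$. In type $B$ there are at least $c$ of them. In types $C$ and $D$ there are at least $c+1$, so we can form $c/2$ disjoint pairs, each with sum in $\Lambda$. In both cases we get $u'\in cP\cap\Lambda$ with $u-u'\in(k-1)cP\cap\Lambda$, and we conclude by induction on $k$.

Our main result concerns all syzygies.

\begin{thmc}
For every $p\ge0$ there is an integer $c(p)$ with the following property. Let $\Phi$ be any reduced irreducible root system, let $\cL$ be any globally generated line bundle on $V_\Phi$, and let $c\ge c(p)$, with $c$ even if $\Phi$ is of type $C$ or $D$. Then $\cL^c$ has property $N_p$.
\end{thmc}

We will deduce it from a bound on the degrees of syzygies.

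\begin{thmd}
For every $p\ge0$ there is an integer $t(p)$ such that, for every classical $\Phi$ and every globally generated $\cL$,
$$\Tor_i^{S(\cL^h)}(R(\cL^h),\C)_k=0\qquad\text{for all } i\le p+1 \text{ and } k>t(p).$$
\end{thmd}

\section{Some useful results}

We write $\|\cdot\|$ for the $\ell^1$-norm and $d(x,P)$ for the corresponding distance from $x$ to $P$. The vectors $\pm e_i$ are called \emph{steps}. A \emph{signed set} is a set $X$ of steps with $X\cap(-X)=\varnothing$. We put
$$x(X)=\sum_{v\in X}\langle x,v\rangle,\qquad X\sqcup Y=\{v\in X\cup Y: -v\notin X\cup Y\}.$$
For a $B$-polytope $P$ let $f(X)=\max_{x\in P}x(X)\in\Z$. We say that $X$ is \emph{tight} at $x\in P$ if $x(X)=f(X)$.

The sums of the nonempty signed sets generate the rays of the Weyl fan of $B_n$, the cones of this fan correspond to chains of signed sets, and the fan refines the normal fan of $P$. The following consequences are well known (see \cite{acep}, \cite{bc}).

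\begin{proposition}\label{facts}
Let $P$ be a $B$-polytope.
\begin{itemize}
\item[a)] $P$ is defined by the inequalities $x(X)\le f(X)$. For every $x\in\R^n$, the function $s(X)=f(X)-x(X)$ satisfies
$$s(X\cap Y)+s(X\sqcup Y)\le s(X)+s(Y).$$
So the tight sets at a point of $P$ are closed under $\cap$ and $\sqcup$.
\item[b)] Let $\varnothing=X_0\subset X_1\subset\dots\subset X_l$ be signed sets and put $T_j=X_j\setminus X_{j-1}$. The face on which all the $X_j$ are tight is a product $P_{T_1}\times\dots\times P_{T_l}\times P_F$, where $F$ is the set of coordinates not occurring in $X_l$. In the coordinates $\langle x,v\rangle$, $v\in T_j$, the factor $P_{T_j}$ is the base polytope of the submodular function $U\mapsto f(X_{j-1}\cup U)-f(X_{j-1})$.
\item[c)] Sums, products, negatives and faces of $B$-polytopes are $B$-polytopes. So are their nonempty intersections with boxes having integer vertices.
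\end{itemize}
\end{proposition}

For the last assertion, note that a hyperplane $x_i=t$, $t\in\Z$, cuts an edge in a lattice point, and that eliminating one coordinate from two roots gives a multiple of a root. Part b) will often be used in the following form.

\begin{itemize}
\item[$(*)$] If $X$ is tight at $x\in P$, then the $X$-coordinates of $x$ may be replaced by any point of the base polytope of $f$ on $X$ without leaving $P$.
\end{itemize}

Given $x\in P$, take the smallest face containing $x$, and a chain that spans a cone of full dimension in the normal cone of this face. We call the resulting $T_j$ the \emph{blocks} at $x$, and the elements of $F$ the \emph{free} coordinates. Each $x(T_j)$ is an integer. The directions of the face are the vectors $\xi$ with $\xi(T_j)=0$ for all $j$. In particular $x_F$ is an interior point of $P_F\subset\R^F$.

We also need two classical theorems on submodular functions (see \cite{schrijver}, Chapter 46). First, every lattice point of a sum of integral base polytopes is a sum of lattice points of the summands. Second, there is Frank's sandwich theorem: if $g_-\le g_+$ are integer-valued set functions vanishing on $\varnothing$, with $g_-$ supermodular and $g_+$ submodular, then some integer vector $\xi$ satisfies $g_-(U)\le\xi(U)\le g_+(U)$ for all $U$.

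\begin{lemma}\label{closure}
Let $x$ be a lattice point of a $B$-polytope $P$, and let $v$ be a step with $x+v\notin P$. Then there is a smallest tight set $X(v)$ containing $v$, and $x+v-w\in P$ for every $w\in X(v)$.
\end{lemma}

\begin{proof}
By integrality, some tight set contains $v$. Let $X=X(v)$ be the intersection of all such sets. Suppose that $x'=x+v-w$ violates the inequality of some $Y$. Since $x'(X)=f(X)$, Proposition \ref{facts}a) shows that $x'$ violates the inequality of $Y'=X\cap Y$ or of $Y'=X\sqcup Y$. Neither $-v$ nor $-w$ is in $Y'$. Hence $v\in Y'$, $w\notin Y'$, and $Y'$ is tight at $x$. This contradicts $w\in X$.
\end{proof}

\begin{lemma}\label{descent}
Let $x$ be a lattice point of a $B$-polytope $P$, and let $q\in\Z^n$ satisfy $d(q,P)<\|q-x\|$. Then $P$ contains a lattice point $x'\ne x$ that lies coordinatewise between $x$ and $q$ and has $\|x'-x\|\le2$. Consequently $d(q,P)$ is attained at a lattice point lying between $q$ and any prescribed lattice point of $P$.
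\end{lemma}

\begin{proof}
Let $S$ be the set of steps $v$ with $\langle q-x,v\rangle>0$. If there is no such $x'$, then by Lemma \ref{closure} the set $X(v)$ is defined and disjoint from $-S$ for every $v\in S$. Combining these sets by $\sqcup$, we get a tight set $X\supseteq S$. Every $y\in P$ then satisfies $\|q-y\|\ge(q-y)(X)\ge(q-x)(X)=\|q-x\|$, a contradiction.
\end{proof}

\begin{lemma}\label{exchange}
Let $x,y$ be lattice points of a $B$-polytope $P$. Let $X\subseteq Y\subseteq W$ be signed sets, with $X$ and $W$ tight at $x$, and $Y$ tight at $y$. Then there are lattice points $x',y'\in P$ such that
\begin{itemize}
\item[(i)] $x'+y'=x+y$, and $(x',y')=(x,y)$ outside the coordinates of $Y$;
\item[(ii)] $W$ is tight at $x'$ and $Y$ is tight at $y'$;
\item[(iii)] $y'$ agrees with $x$ on the coordinates of $X$.
\end{itemize}
\end{lemma}

\begin{proof}
For $U\subseteq Y\setminus X$ put $g_+(U)=f(X\cup U)-f(X)$ and
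$$g_-(U)=\max\big\{x(T\setminus X)+y(T\cap Y)-f(T):\ T\subseteq W,\ T\cap(Y\setminus X)=U\big\}.$$
Since $f$ is submodular on the subsets of $W$, the function $g_+$ is submodular and $g_-$ is supermodular. Each term in the maximum is at most
$$f(T\cup X)-f(X)+f(T\cap Y)-f(T)\le g_+(U),$$
by submodularity for $T$ and $X\cup U$. Taking $T=\varnothing$ and $T=W$, we see that $g_-(\varnothing)=0$ and $g_-(Y\setminus X)=g_+(Y\setminus X)$. Let $\xi$ be given by the sandwich theorem.

Define $y'$ to be $x$ on $X$, $\xi$ on $Y\setminus X$, and $y$ elsewhere, and put $x'=x+y-y'$. Then $y'(Y)=f(Y)$ and $x'(W)=f(W)$. For $T\subseteq Y$, the bound $\xi\le g_+$ gives
$$y'(T)\le f(T\cap X)+f(T\cup X)-f(X)\le f(T).$$
The bound $\xi\ge g_-$ says precisely that $x'(T)\le f(T)$ for $T\subseteq W$. By $(*)$, both points lie in $P$.
\end{proof}

\section{An Important Lemma}

Suppose that we want to move a sum of many lattice points of $P$ towards a given target. A priori all the summands have to move. The next lemma says that, after rewriting the sum, six of them are enough.

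\begin{lemma}\label{main}
Let $P,Z$ be $B$-polytopes. Let $x_0\in Z$, $x_1,\dots,x_k\in P$ and $q\in Z+kP$ be lattice points, and suppose that $\delta=q-\sum_{j=0}^kx_j$ is not zero.
\begin{itemize}
\item[(i)] If $k\ge6$, there are lattice points $x_1',\dots,x_k'\in P$ with the same sum as $x_1,\dots,x_k$ such that
$$d(q-x'_7-\dots-x'_k,\ Z+6P)<\|\delta\|.$$
\item[(ii)] If the coordinate sum is constant on $P$ and on $Z$, if $\|\delta\|=2$, and if $k\ge2$, there are such points with $q-x_3'-\dots-x_k'\in Z+2P$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $P_0=Z$ and $P_j=P$ for $j\ge1$. Consider the directed graph whose vertices are the steps and $0$, with an arc $v\to w$ of \emph{color} $j$ whenever $v$ is a step, $w\neq v$, and $x_j+v-w\in P_j$. If there is no arc $v\to0$, let $X_j(v)$ be the set given by Lemma \ref{closure} at $x_j$. There is then an arc of color $j$ from $v$ to every other element of $X_j(v)$.

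Let $S$ be the set of steps $v$ with $\langle\delta,v\rangle>0$, and fix $s\in S$. A \emph{certificate} is either one path from $s$ to a vertex of $\{0\}\cup(-S)$, or two paths from $s$ ending at opposite steps. A certificate exists. Otherwise the set $X$ of vertices reachable from $s$ would be a signed set disjoint from $-S$. It would be tight at every $x_j$, being the union of the $X_j(v)$, $v\in X$. But $\delta(X)>0$, which contradicts $q\in Z+kP$.

The sum of the vectors $v-w$ over the arcs of a certificate is $s$, or $s+s'$ with $s'\in S$. So adding a small positive multiple of $v-w$ to $x_j$, for each arc $v\to w$ of color $j$ in the certificate, keeps each $x_j$ in $P_j$ and moves their sum closer to $q$. For (i) it therefore suffices to produce a certificate with at most six nonzero colors.

Among all choices of $x_1,\dots,x_k$ with the given sum, and all certificates, minimize first the length $\ell$ of the longest path and then the total length. Let $V_i$ be the set of vertices at distance at most $i$ from $s$, with $V_i=\varnothing$ for $i<0$. By minimality, $V_{\ell-1}$ is a signed set, and the head of an arc in position $i$ of a path has distance exactly $i$ from $s$.

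We go through the arcs in positions at most $\ell-1$, in order of position. We maintain a set $J$ of four nonzero colors that contains the nonzero colors of all arcs treated so far. Suppose that the next arc is in position $i$ and has color $c\notin J\cup\{0\}$. There are at most three other arcs in positions $i-1$ and $i$, so some $a\in J$ does not occur in these positions. Put
$$X=\bigcup_{v\in V_{i-3}}X_a(v),\qquad Y=\bigcup_{v\in X}X_c(v),\qquad W=\bigcup_{v\in Y}X_a(v).$$
These sets are contained in $V_{i-2}$, $V_{i-1}$ and $V_i$ respectively. So they are signed sets, and they satisfy the hypotheses of Lemma \ref{exchange} for $x=x_a$ and $y=x_c$. Replace $x_a,x_c$ by the points $x',y'$ of that lemma. We claim that the certificate survives.

An arc $v\to w$ of color $a$ in position at most $i-2$ has $v\in X$. Since $X$ is tight at $x_a$, also $w\in X$. By (iii) of Lemma \ref{exchange} and $(*)$, it is now an arc of color $c$.

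Any other arc $v\to w$ of color $a$ in the certificate is in position at least $i+1$. Hence $w\notin W$, and $-v\notin W$ because $v\in V_{\ell-1}$. As $(v-w)(W)\le0$, neither $v$ nor $w$ involves a coordinate of $W$. By $(*)$ the arc remains an arc of color $a$. The arcs of color $c$ in the certificate are all in positions at least $i$, and the same argument applies to them with $Y$ in place of $W$.

The certificate has kept its lengths, so it is still minimal. We replace $a$ by $c$ in $J$ and continue. At the end, only the arcs in position $\ell$ can have colors outside $J\cup\{0\}$, and there are at most two of them. This proves (i).

In (ii) we have $\delta=s-t$ with $s,t\in\{e_1,\dots,e_n\}$. Every $V_i$ is contained in $\{e_1,\dots,e_n\}$, so a certificate is a single path from $s$ to $t$. The procedure now works with $|J|=2$, and in position $\ell$ as well. It gives $d(q-x_3'-\dots-x'_k,Z+2P)<2$. By Lemma \ref{descent} this is the distance between two lattice points with the same coordinate sum, so it is zero.
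\end{proof}

\begin{corollary}\label{typeA}
Let $P,Z$ be integral base polytopes, and let $y\in3P+Z$. Suppose that $y$ is a lattice point, or has exactly two non-integer coordinates. Then $y-c\in2P+Z$ for some lattice point $c\in P$.
\end{corollary}

\begin{proof}
Lattice points of $3P+Z$ are sums of lattice points of $P,P,P,Z$, which settles the first case. In the second, Proposition \ref{facts}c) shows that $y$ lies between lattice points $y',q\in3P+Z$ with $\|q-y'\|=2$. Decompose $y'$, apply Lemma \ref{main}(ii) with $k=3$, and take $c=x_3'$. Both $y'-c$ and $q-c$ lie in $2P+Z$.
\end{proof}

\section{Proof of Theorem A}

Put $K=3P+Z$. Suppose, for a contradiction, that a lattice point $u\in P+K$ is not of the form $b+y$ with $b\in P$ and $y\in K$ lattice points.

\subsection{Two reductions}

Write $u=4x+z$ with real points $x\in P$ and $z\in Z$. Intersecting $P$ with a unit lattice cube that contains $x$, we may assume that $P$ lies in such a cube.

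Let $D\ge1$ be the least value of $\|u-b-y\|$. The cross-polytope $\Diamond=\Conv\{\pm e_i\}$ is a $B$-polytope. By Lemma \ref{descent}, the lattice points of $K+(D-1)\Diamond$ are those within distance $D-1$ of a lattice point of $K$. Replacing $Z$ by $Z+(D-1)\Diamond$, we may therefore assume that $D=1$. So there are lattice points $b_1\in P$, $y_1\in K$ and a step $s$ with $u=b_1+y_1+s$.

\subsection{A decomposition with one fractional cycle}\label{onecycle}

Add a coordinate, indexed by $0$, and consider the $B$-polytopes
$$P'=P+[0,e_0],\qquad K'=K+[0,s-e_0].$$
The point $b_1+e_0$ lies in $Q=P'\cap(u-K')$. It is a vertex of $Q$, because $P'$ lies in a unit cube. Since $Q$ has points whose $0$-th coordinate vanishes, some edge of $Q$ joins $b_1+e_0$ to a vertex $x^*$ whose $0$-th coordinate is less than $1$. Put $y^*=u-x^*$, and let $\Gamma$ be the set of non-integer coordinates of $x^*$.

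Consider the blocks of $P'$ at $x^*$ together with the blocks of $K'$ at $y^*$. As $x^*$ is a vertex, their equations $\xi(T)=0$ have no nonzero solution. Hence at least $|\Gamma|$ blocks meet $\Gamma$. Each of these contains at least two coordinates of $\Gamma$, since its value is an integer, and each coordinate lies in at most two blocks. So equality holds throughout: a block meeting $\Gamma$ does so in exactly two coordinates, and each coordinate of $\Gamma$ lies in one block of each family.

Thus $\Gamma$ is a disjoint union of \emph{cycles}, along which consecutive coordinates share a block, alternately of $P'$ and of $K'$. The equations on a cycle are nonsingular, so going around it gives $x_i^*\equiv-x_i^*$ modulo $\Z$. Hence $x^*$ is half-integral. A non-integer $0$-th coordinate would be free in $P'$, so $0\notin\Gamma$. It follows that $x^*\in P$ and $y^*\in K$. As $P$ and $K$ are faces of $P'$ and $K'$, we may regard the blocks meeting $\Gamma$ as blocks of $P$ and $K$. By our assumption on $u$, the set $\Gamma$ is not empty.

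We claim that $\Gamma$ is a single cycle. Let $\Sigma\supseteq\Gamma\cup\{0\}$ be the set of coordinates that vary along the edge, and consider now the blocks of both families at the \emph{midpoint} of the edge. Their equations have a one-dimensional solution space, spanned by a vector with support $\Sigma$. So at least $|\Sigma|-1$ blocks meet $\Sigma$, each in at least two coordinates. Form a multigraph whose nodes are these blocks, with one edge for each coordinate of $\Sigma$ that lies in two of them. It is connected, since the restriction of a solution to a component is again a solution. It has at most $|\Sigma|-1$ edges, since the coordinate $0$ is free in $P'$. Hence it has at most one circuit.

Suppose that $i,j\in\Gamma$ share a block at the endpoint $x^*$ or $y^*$. Then one of $e_i\pm e_j$ is a direction of the corresponding face, and so of the larger face at the midpoint. There $i$ and $j$ either share a block of the same family or are both free. If both were free, there would be at most $2|\Sigma|-3$ incidences between $\Sigma$ and the blocks, whereas we found at least $2|\Sigma|-2$. So every cycle of $\Gamma$ gives a closed trail in the multigraph. Distinct cycles give edge-disjoint trails, and the claim follows.

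\subsection{Rounding, and a target}

Let $F$ be the set of free coordinates of $K$ at $y^*$, and let $N$ be its complement in $\{1,\dots,n\}$. Call a pair of lattice points $b\in P$, $y\in K$ \emph{admissible} if
$$\|u-b-y\|\le1,\qquad y_F=y^*_F,\qquad \{y_N\}\times K_F\subseteq K .$$
Admissible pairs exist. By Proposition \ref{facts}b) and c), each block that meets $\Gamma$ can be rounded in two opposite ways, independently of the other blocks and without leaving the face of $x^*$ or $y^*$. Going around the cycle, we choose the roundings so that the two errors cancel at every coordinate except possibly the last.

The chain that defines the face of $K$ at $y^*$ also defines faces of $P$ and $Z$, and $K_T=3P_T+Z_T$ for each of its blocks $T$. Corollary \ref{typeA} gives lattice points $c_T\in P_T$ with $y_T^*-c_T\in2P_T+Z_T$. Together with any vertex of $P_F$, they form a lattice point $c\in P$. Likewise there is a point $y'\in2P+Z$ with $y'_N=(y^*-c)_N$. Then $\bar y=x^*+y'$ lies in $K$, and
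\begin{equation}\label{target}
(c+\bar y)_N=u_N .
\end{equation}
In particular $\bar y_N$ is integral.

\subsection{Walking towards the target}\label{walk}

Choose an admissible pair that minimizes
$$\|(b-c)_N\|+\|(y-\bar y)_N\|.$$
By our assumption on $u$, the vector $v=u-b-y$ is a step, $b+v\notin P$, and $y+v\notin K$. Since $y_F$ is interior to $K_F$, no tight set at $y$ involves a coordinate of $F$. By Lemma \ref{closure}, the coordinate of $v$ is therefore in $N$. Now (\ref{target}) gives
$$\langle c-b,v\rangle+\langle\bar y-y,v\rangle=1,$$
so one of the two terms is positive.

\emph{Case} (i): $\langle c-b,v\rangle>0$. Let $X$ be the smallest tight set at $b$ containing $v$. Since $c(X)\le b(X)$, some $w\in X$ has $\langle c-b,w\rangle<0$. By Lemma \ref{closure} the pair $(b+v-w,y)$ is admissible, which contradicts minimality.

\emph{Case} (ii): $\langle\bar y-y,v\rangle>0$. Let $X$ be the smallest tight set at $y$ containing $v$, and choose $w\in X$ with $\langle\bar y-y,w\rangle<0$. The set $X$ involves only coordinates of $N$. So it is also the smallest tight set containing $v$ at $(y_N,\varphi)$, for every vertex $\varphi$ of $K_F$. Applying Lemma \ref{closure} at these points gives $\{(y+v-w)_N\}\times K_F\subseteq K$. Thus $(b,y+v-w)$ is admissible, which again contradicts minimality.

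This proves the first assertion of Theorem A. The second follows by induction on $m$, with $Z=(m-4)P$.

\section{Proofs of Theorems C and D}\label{syz}

Until Section \ref{proofC}, the root system is classical, $P$ is the polytope of $\cL$, and $\cA=hP\cap\Lambda$. We write oriented simplices as exterior products, and the empty simplex is included. If $z$ is a cycle and $C$ is a vertex, then $\partial(C\wedge z)=z$.

\subsection{A common summand}

\begin{lemma}\label{common}
Let $D\ge0$ and $a\ge6D+6$ be integers, and let $Z_1,\dots,Z_l$ be $B$-polytopes. Let $x\in aP$ and $q_j\in aP+Z_j$ be lattice points with $\sum_jd(q_j-x,Z_j)\le D$. Then there is $C\in\cA$ such that
$$x-C\in(a-h)P\qquad\text{and}\qquad q_j-C\in(a-h)P+Z_j\ \text{ for all } j.$$
\end{lemma}

\begin{proof}
Consider lists $x_1,\dots,x_k$ of lattice points of $P$ whose sum $\xi$ satisfies $x-\xi\in(a-k)P$. For such a list put
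$$d_j=d\big(q_j-\xi,\ (a-k)P+Z_j\big).$$
This is an integer, and it is at most $d(q_j-x,Z_j)$. Deleting a member of the list gives another such list and does not increase any $d_j$. Theorem A provides a list with $k=a-3$.

If some $d_j$ is positive, apply Lemma \ref{main}(i) with $Z=(a-k)P+Z_j$, with $q=q_j$, and with $x_0\in Z$ a lattice point nearest to $q_j-\xi$. It lets us rewrite the list and delete six members so that $d_j$ drops. After at most $D$ rounds all the $d_j$ vanish, and at least three members remain. If $h=1$, take one of them. If $h=2$, take the sum of two whose coordinate sums have the same parity.
\end{proof}

\subsection{Approximate intersections}

The intersection of two $B$-polytopes can have non-integral vertices. We get around this by allowing a bounded error.

\begin{lemma}\label{cubical}
For every $p\ge0$ there is an integer $D$ with the following property. Let $\Pi_1,\Pi_2$ be $B$-polytopes, in any dimension, with a common lattice point, and put $g(x)=d(x,\Pi_1)+d(x,\Pi_2)$. Let $\cX$ be the complex of unit lattice cubes, of all dimensions, all of whose vertices satisfy $g\le D$. Then $\tilde H_j(\cX;\C)=0$ for $j\le p$.
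\end{lemma}

\begin{proof}
Put $n_0=1$, $n_j=1+jn_{j-1}$ and $D=2p+2+10p\,2^pn_p$. We may assume that the common point is $0$. For a vertex $x\ne0$ of $\cX$ and a subset $T$ of its support, let $x^T$ be obtained by moving each coordinate in $T$ one unit towards $0$. The cubes whose vertex of largest norm is $x$ correspond to the faces of the simplicial complex
$$L_x=\{\sigma\subseteq\operatorname{supp}x:\ g(x^T)\le D\text{ for all }T\subseteq\sigma\}.$$
Build $\cX$ by adding vertices in order of their norm. The relative homology in degree $j$ at the stage of $x$ is $\tilde H_{j-1}(L_x)$. So it suffices to prove that $\tilde H_j(L_x)=0$ for $-1\le j\le p-1$.

We claim that any family of at most $n_p$ faces of $L_x$, each of size at most $p$, has a common cone point, i.e., an $i$ such that $\sigma\cup\{i\}\in L_x$ for every $\sigma$ in the family. Granting this, define inductively
$$H(\sigma)=i\wedge(\sigma-H\partial\sigma)\qquad(|\sigma|\le p),$$
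where $i$ is a cone point for the at most $n_{|\sigma|}$ faces of the cycle $\sigma-H\partial\sigma$. Then $\partial H+H\partial$ is the identity in the required range.

Let us prove the claim. A unit move changes $g$ by at most $2$, so if $g(x)\le D-2p-2$, any $i\in\operatorname{supp}x$ will do. Otherwise we may assume that $d(x,\Pi_1)>5p\,2^pn_p$. By Lemma \ref{descent}, this distance is attained at a lattice point $z$ between $0$ and $x$. Put $\nu=x-z$.

Let $T$ be one of the at most $2^pn_p$ subsets of faces in the family. Then $\|x^T-z\|\le d(x^T,\Pi_1)+2p$. So at most $2p$ applications of Lemma \ref{descent} lead to a lattice point $z_T\in\Pi_1$ nearest to $x^T$ with $\|z_T-z\|\le4p$. The vector $\nu_T=x^T-z_T$ satisfies $\|\nu_T-\nu\|\le5p$.

Since $\|\nu\|>\sum_T\|\nu_T-\nu\|$, there is a coordinate $i$ at which $\nu$ and all the $\nu_T$ are nonzero and have the same sign. This is also the sign of $x_i$. Hence, for $i\notin T$, passing from $x^T$ to $x^{T\cup\{i\}}$ lowers the distance to $\Pi_1$ by one, and so does not increase $g$. Thus $i$ is a cone point.
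\end{proof}

\subsection{Proof of Theorem D}

Fix $p$ and let $D$ be as in Lemma \ref{cubical}. Put $r=p+2$, $n'_0=1$ and $n'_j=1+2jn'_{j-1}$, and set
$$D'=(r+2)(D+p+1),\qquad a=6n'_{p+1}D'+6,\qquad t(p)=ra+2p+5 .$$
These numbers depend only on $p$. Let $k>t(p)$, $m=hk$ and $u\in mP\cap\Lambda$. For $\sigma\subseteq\cA$ write $[\sigma]$ for the sum of its elements. The part of degree $k$ and weight $u$ of the Koszul complex of $R(\cL^h)$ is the augmented chain complex $\mathcal K_\bullet$ of
$$\Delta=\{\sigma\subseteq\cA:\ |\sigma|\le k,\ u-[\sigma]\in(m-h|\sigma|)P\},$$
with $\sigma$ placed in degree $|\sigma|$. We must show that $\mathcal K_\bullet$ is exact in degrees at most $p+1$.

We will split $u$ approximately into $r+1$ parts $x=(x_0,\dots,x_r)\in(\Z^n)^{r+1}$. For $\sigma\in\Delta$ with $|\sigma|\le p+1$ put
$$\Pi_\sigma=\big([\sigma]+(m-ra-h|\sigma|)P\big)\times(aP)^r .$$
Note that $\Pi_\sigma\subseteq\Pi_\tau$ if $\tau\subseteq\sigma$. Let $\Pi'$ be the intersection of $\{\sum x_l=u\}$ with an integral box containing $\Pi_\varnothing$. These are $B$-polytopes, and by Theorem A each $\Pi_\sigma$ shares a lattice point with $\Pi'$. Let $\cX_\sigma$ be the complex of Lemma \ref{cubical} for this pair. Then $\cX_\sigma\subseteq\cX_\tau$ if $\tau\subseteq\sigma$.

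Let $\mathcal C_\bullet$ be the complex spanned by the symbols $\sigma\otimes\kappa$, where $|\sigma|\le p+1$ and $\kappa$ is a cube of $\cX_\sigma$. The degree of such a symbol is $|\sigma|+\dim\kappa$, and the differential is that of a tensor product. Let $\epsilon:\mathcal C_\bullet\to\mathcal K_\bullet$ be the chain map that sends $\sigma\otimes\kappa$ to $\sigma$ if $\kappa$ is a vertex, and to $0$ otherwise.

Every cycle of $\mathcal K_\bullet$ of degree at most $p+1$ is the image of a cycle. Indeed, first lift it by choosing a vertex in each $\cX_\sigma$. Then correct the lift successively by terms with $\dim\kappa=1,2,\dots$. The obstructions lie in groups $\tilde H_j(\cX_\tau)$ with $j\le p$, and these vanish.

It therefore suffices to construct maps $H:\mathcal C_j\to\mathcal K_{j+1}$, for $0\le j\le p+1$, with $\partial H+H\partial=\epsilon$. We do this by induction on $j$, using the part $x_{j+1}$ to supply the cone point at stage $j$. We require that, for $\sigma\otimes\kappa$ of degree $j$, the chain $H(\sigma\otimes\kappa)$ involve at most $n'_j$ faces, each of which is a disjoint union
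$$\rho=\tau\cup\{C_l:l\in I\},\qquad \tau\subseteq\sigma,\quad I\subseteq\{1,\dots,j+1\},$$
such that
\begin{equation}\label{control}
d\big(x_l-C_l,(a-h)P\big)\le D+\dim\kappa\quad\text{for all } l\in I \text{ and all vertices } x \text{ of }\kappa .
\end{equation}

Let $\sigma\otimes\kappa$ have degree $j$. Then $z=(\epsilon-H\partial)(\sigma\otimes\kappa)$ is a cycle involving at most $n_j'$ faces. Each of them has the above form with $I\subseteq\{1,\dots,j\}$. It satisfies (\ref{control}) because, given a facet of $\kappa$, every vertex of $\kappa$ is within distance $1$ of a vertex of that facet.

Fix a vertex $x$ of $\kappa$, and a lattice point $x'\in aP$ with $\|x_{j+1}-x'\|\le D$. For a face $\rho$ of $z$ put
$$q_\rho=u-[\rho],\qquad Z_\rho=(m-a-h|\rho|)P .$$
Then $q_\rho\in aP+Z_\rho$, because $\rho\in\Delta$. Setting $C_l=0$ for $l\notin I$, we have
$$q_\rho-x'=\Big(u-\sum_{l=0}^rx_l\Big)+(x_{j+1}-x')+(x_0-[\tau])+\sum_{l\ne0,\,j+1}(x_l-C_l).$$
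The first two terms have norm at most $D$. The third is within distance $D$ of $(m-ra-h|\tau|)P$. Each remaining term is within distance $D+p+1$ of $(a-h)P$ if $l\in I$, and of $aP$ otherwise. These polytopes add up to $Z_\rho$, so $d(q_\rho-x',Z_\rho)\le D'$.

By the choice of $a$, Lemma \ref{common} applies to $x'$ and all the $q_\rho$ at once. It gives $C\in\cA$ such that $x'-C\in(a-h)P$ and $\rho\cup\{C\}\in\Delta$ for every face $\rho$ of $z$. Put $H(\sigma\otimes\kappa)=C\wedge z$, with $C$ in the role of $C_{j+1}$. All vertices of $\kappa$ are within distance $\dim\kappa$ of $x$, so (\ref{control}) holds. This completes the induction and the proof of Theorem D.

\subsection{Proof of Theorem C}\label{proofC}

Suppose first that $\Phi$ is exceptional. By \cite{hss}, the $c$-th power of an ample line bundle on a projective toric variety of dimension $d$ has property $N_p$ when $c\ge\max(1,d-1+p)$. We apply this to the toric variety of the polytope of $\cL$, which has dimension at most $8$.

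Now let $\Phi$ be classical, and put $R=R(\cL^h)$ and $S=S(\cL^h)$. We show that $\cL^{hc}$ has property $N_p$ for $c\ge t(p)+p$. For a graded $S$-module $E$, let $E^{(c)}=\bigoplus_kE_{ck}$. For a vector space $U$ of operators of degree one on $E^{(c)}$, write
$$K_{i,q}(E^{(c)},U)=\Tor_i^{\Sym U}(E^{(c)},\C)_{i+q}.$$
Green's theorem on Veronese modules (\cite{green}, Theorem 2.2) states that $K_{i,q}(S(b)^{(c)},S_c)=0$ whenever $b+(q-1)c\ge i$.

Let $E_\bullet\to R$ be the minimal free resolution over $S$. By Theorem D, the modules $E_0,\dots,E_p$ are sums of modules $S(-e)$ with $0\le e\le t(p)$. The complex $E_\bullet^{(c)}$ resolves $R^{(c)}$. Hence $K_{i,q}(R^{(c)},S_c)$ has a filtration by subquotients of the groups $K_{i-l,\,q+l}(E_l^{(c)},S_c)$, $0\le l\le i$. For $i\le p$ and $q\ge2$, these vanish by Green's theorem.

It remains to replace $S_c$ by $R_c$. Let $U$ be the image of $S_c$ in $R_c$. Then $K_{i,q}(R^{(c)},U)$ is a direct summand of $K_{i,q}(R^{(c)},S_c)$. If $U'\subseteq R_c$ is obtained from $U$ by adjoining one vector, there is an exact sequence
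$$K_{i,q}(R^{(c)},U)\longrightarrow K_{i,q}(R^{(c)},U')\longrightarrow K_{i-1,q}(R^{(c)},U).$$
Adjoining vectors one at a time, we find that $K_{i,q}(R^{(c)},R_c)=0$ for $i\le p$ and $q\ge2$. So Theorem C holds with $c(p)=2(t(p)+p)$.

\subsection{}
The constants in theorems C and D are explicit, but they grow faster than exponentially in $p$, and we have not tried to optimize them. The restriction to even powers in types $C$ and $D$ comes only from pairing lattice points of equal parity. We do not know whether it is necessary.

\subsection{}
We close by noting that some power is needed in each of the series $B$, $C$ and $D$. The tetrahedron $P$ of the Introduction shows this for $B_3$. For $C_6$ and $D_6$ take $P\times P$, whose vertices lie in $\Lambda$ and whose edges are roots of $D_6$. The point $(1,1,1,1,1,1)$ lies in $2(P\times P)\cap\Lambda$, and it is not a sum of two lattice points of $P\times P$. So the least $c_0$ such that $\cL^c$ is normally generated for all $c\ge c_0$ and all globally generated $\cL$ in type $B$ is either $2$ or $3$.

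\end{document}
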